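# Linear structure on the moduli of singular Calabi–Yau varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran showed that a splitting of the Hodge filtration linearizes the formal moduli space of a Calabi–Yau manifold. We extend this to singular Calabi–Yau varieties. For terminal toroidal singularities, for rigid singularities, and in other cases, we prove that the Kuranishi space is smooth and canonically linear. When it is obstructed, its generically reduced components remain linear under a local hypothesis. In contrast, the locally trivial deformation space can have any singularity defined over ℤ. This answers a question of Bakker, Guenancia and Lehn in the negative.

## 1. Introduction

### Previous results

Ran [R] proved that a splitting of the Hodge filtration on $H^n(X)$ identifies the formal moduli space of a Calabi–Yau $n$-manifold with the completion of its tangent space. For smooth $X$, convergent flat coordinates follow from the work of Tian and Todorov; see [KKP, §3.3]. There are versions for extended moduli [BK] and for Landau–Ginzburg models [KKP]. For nodal threefolds, period coordinates appear in [LLW, §3].

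For singular $X$, the Kuranishi space $\mathrm{Def}(X)$ can be singular [G]. After work of Kawamata, Ran, Tian and Namikawa, the strongest smoothness results I know cover:

- 1-Du Bois local complete intersections (lci), by Friedman and Laza [FL];
- strict 1-Du Bois singularities, for which $\Omega^1_X\simeq\underline\Omega^1_X$ [DB];
- isolated Du Bois lci singularities when $H^1(\mathcal O_X)=0$, by Friedman [F], extending Imagi [I].

The papers [F, I] also relate global to local obstructions for isolated non-lci singularities. Related recent work treats affine terminal toric fourfolds [TF] and smoothings of threefolds with nodes and del Pezzo cone points [DP].

Bakker, Guenancia and Lehn [BGL, §1] asked whether *locally trivial* deformations of $K$-trivial log terminal varieties are always unobstructed. They list special cases in which this holds.

### Setting

A **Calabi–Yau variety** is a connected reduced compact complex space $X$ of dimension $n\ge2$ such that:

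- $X$ is Gorenstein and Du Bois, and $\omega_X\simeq\mathcal O_X$;
- $X$ is in Fujiki's class and is locally biholomorphic to algebraic varieties.

The second condition holds for projective varieties and Kähler manifolds. We allow $X$ to be non-normal or reducible. A **splitting** is a decomposition $H^n(X,\mathbb C)=\bigoplus V_a$ with $F^b=\bigoplus_{a\ge b}V_a$.

Let $\underline\Omega^1_X$ be the first Du Bois complex. Put
$$\mathcal D=\operatorname{Cone}(\Omega^1_X\to\underline\Omega^1_X),\qquad 
\mathcal Q=\operatorname{coker}\big(\mathcal Ext^1(\underline\Omega^1_X,\mathcal O_X)\to\mathcal Ext^1(\Omega^1_X,\mathcal O_X)\big),$$
$$T^i=\operatorname{Ext}^i(\Omega^1_X,\mathcal O_X),\qquad T^i_H=\operatorname{Ext}^i(\underline\Omega^1_X,\mathcal O_X).$$
The tangent space of $\mathrm{Def}(X)$ is $T^1$. We shall see that $T^1_H\simeq\operatorname{Hom}(V_1,V_0)$.

Call $X$ **locally unobstructed** if every deformation of a germ $(X,x)$ over $\mathbb C[t]/t^m$ extends over $\mathbb C[t]/t^{m+1}$. This holds at lci points and at points where $\mathcal Ext^1(\Omega^1_X,\mathcal O_X)$ vanishes.

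### Results

**Theorem A.** *A splitting on a Calabi–Yau variety $X$ canonically determines a holomorphic map $P:\mathrm{Def}(X)\to(T^1_H,0)$ with the following properties.*

*(a) There is an exact sequence $0\to T^1_H\to T^1\to H^0(\mathcal Q)\to0$, and $dP$ is the identity on $T^1_H$. Hence $P$ is a closed embedding if and only if $H^0(\mathcal Q)=0$.*

*(b) $\mathrm{Def}(X)$ is smooth, and $P$ is a submersion, if either*

- *(i) $X$ is locally unobstructed and $H^1(\mathcal Q)=0$, or*
- *(ii) $\operatorname{Ext}^3(\mathcal D,\mathcal O_X)=0$.*

**Corollary B.** *The map $P$ is an isomorphism $\mathrm{Def}(X)\simeq(T^1,0)$ in each of the following cases.*

1. *$X$ is smooth in codimension 2 and lci in codimension 3, and $\mathcal H^q(\underline\Omega^1_X)=0$ for $q>0$. This includes every Calabi–Yau variety with terminal toroidal singularities.*
2. *The singularities of $X$ are rigid, that is, $\mathcal Ext^1(\Omega^1_X,\mathcal O_X)=0$.*

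For smooth $X$ this is the convergent form of Ran's theorem. Case 1 includes general anticanonical hypersurfaces in terminal Gorenstein toric Fano varieties. In both cases the singularities may be non-isolated and non-lci, and $\mathcal D$ may be nonzero. To my knowledge even the smoothness is new in this generality.

The smoothness results of [FL, DB] have $\mathcal D=0$, and that of [F] has $\mathcal Q$ of finite support. So for $X$ as above, Theorem A(b) contains all three.

The next theorem applies when $\mathrm{Def}(X)$ may be singular.

**Theorem C.** *Let $X$ be a projective Calabi–Yau variety with $H^2(\mathcal O_X)=0$, and use Deligne's splitting $V_a=\bigoplus_bI^{a,b}$. Let $S$ be an irreducible component along which $\mathrm{Def}(X)$ is generically reduced, for example a smoothing component. Give $S$ its reduced structure.*

*There is a rational mixed Hodge substructure $K\subset H^n(X)$ such that $P$ maps $S$ into the linear space*
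$$\Lambda=\{\varphi\in\operatorname{Hom}(V_1,V_0):\varphi(V_1\cap K)=0\},$$
*with generic rank $\dim\Lambda$.*

*If $H^0(\mathcal Q)=0$, then $P$ identifies $S$ with $(\Lambda,0)$. This holds whenever $X$ is smooth in codimension 2 and $\mathcal H^q(\underline\Omega^1_X)=0$ for $q>0$.*

Two germs are *smoothly equivalent* if they become isomorphic after multiplication by smooth germs.

**Theorem D.** *Let $Y$ be a scheme of finite type over $\mathbb Z$ and let $y\in Y(\mathbb C)$. There is a Calabi–Yau complete intersection $X$ of three hypersurfaces in projective space, with terminal hypersurface singularities, such that:*

- *$P:\mathrm{Def}(X)\to(T^1,0)$ is an isomorphism;*
- *the locally trivial deformation space $\mathrm{Def}^{lt}(X)$ is smoothly equivalent to $(Y_{\mathbb C},y)$.*

Thus the question of [BGL] has a negative answer, and Ran's theorem has no general extension to $\mathrm{Def}^{lt}$.

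There are two limits to these results. When $H^0(\mathcal Q)\neq0$, the map $P$ gives only part of a coordinate system. Theorem C says nothing about generically non-reduced components.

The use of constant cohomology classes to control coherent cohomology follows Du Bois–Jarraud and [FL, F]. That such classes annihilate obstructions is the semiregularity principle of Bloch and Ran. The use of Mnëv's theorem in deformation theory is due to Vakil [V].

## 2. Du Bois forms and Kähler forms

We use the following standard facts. See [D, GNPP, PS], together with [GN, Fu] for complex spaces and [HJ] for torsion-freeness.

**(F1)** There is a filtered morphism $\Omega^\bullet_X\to\underline\Omega^\bullet_X\simeq\mathbb C_X$. The graded pieces of the target are $\underline\Omega^a_X[-a]$, and Du Bois means $\mathcal O_X\simeq\underline\Omega^0_X$. For compact $X$ in Fujiki's class, the associated spectral sequence degenerates at $E_1$ and gives the Hodge filtration. In particular $H^i(X,\mathbb C)\to H^i(\mathcal O_X)$ is onto, with kernel $F^1$.

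**(F2)** We have $\mathcal H^q(\underline\Omega^a_X)=0$ for $a+q>n$, and $\mathcal H^0(\underline\Omega^a_X)$ is torsion-free. For toroidal or normal crossing singularities, $\mathcal H^q(\underline\Omega^a_X)=0$ for all $q>0$. For normal crossings, $\underline\Omega^1_X=\Omega^1_X/\text{torsion}$.

**(F3)** A general hyperplane section $H$ of a quasi-projective Du Bois variety $Z$ is Du Bois, and there is a triangle
$$\mathcal O_H(-H)\to\underline\Omega^1_Z\otimes^L\mathcal O_H\to\underline\Omega^1_H\xrightarrow{+1}.$$

**(F4)** Du Bois singularities are seminormal. Since $X$ is also Gorenstein, outside codimension 2 it is smooth or locally of the form $\{xy=0\}$.

Since $X$ is Cohen–Macaulay, a coherent sheaf $\mathcal G$ satisfies
$$\mathcal Ext^a(\mathcal G,\mathcal O_X)=0\quad\text{for }a<\operatorname{codim}\operatorname{Supp}\mathcal G.\tag{1}$$
For a bounded complex $\mathcal G$ with coherent cohomology, Serre duality [RR] gives a perfect pairing
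$$\operatorname{Ext}^i(\mathcal G,\mathcal O_X)\times H^{n-i}(\mathcal G)\to H^n(\mathcal O_X)\simeq\mathbb C.\tag{2}$$

**Lemma 1.** *$\mathcal Ext^i(\mathcal D,\mathcal O_X)=0$ for $i\le1$.*

*Proof.* By (1) and the spectral sequence for $\mathcal Ext$, it suffices to show
$$\operatorname{codim}\operatorname{Supp}\mathcal H^q(\mathcal D)\ge q+2\qquad(q\ge-1).$$
For $q=-1$ this holds because $X$ is reduced. For $q=0$ it follows from (F2) and (F4).

For $q\ge1$ we have $\mathcal H^q(\mathcal D)=\mathcal H^q(\underline\Omega^1_X)$. The statement is local, so we prove it for quasi-projective Du Bois varieties, by induction on $n$. The case $q\ge n$ is (F2).

Let $q=n-1\geq 1$ (compare [PSV]). Consider the spectral sequence of analytic sheaves
$$E_1^{a,b}=\mathcal H^b(\underline\Omega^a_X)\Rightarrow\mathcal H^{a+b}(\mathbb C_X).$$
Differentials leaving $E^{1,n-1}$ vanish by (F2). The only incoming one starts at $E_1^{0,n-1}=0$. The abutment is zero, so $E_1^{1,n-1}=0$.

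Let $1\le q\le n-2$. A general hyperplane section $H$ contains no associated point of the cohomology sheaves of $\underline\Omega^1_X$. So (F3) gives $\mathcal H^q(\underline\Omega^1_X)\otimes\mathcal O_H\simeq\mathcal H^q(\underline\Omega^1_H)$. By induction the right side has support of dimension at most $n-q-3$. Hence $\mathcal H^q(\underline\Omega^1_X)$ has support of dimension at most $n-q-2$. ∎

By (F1), the boundary map $\delta:H^j(\mathcal O_X/\mathbb C)\to F^1H^{j+1}(X)$ is an isomorphism. Using $d:\mathcal O_X/\mathbb C\to\Omega^1_X$, define
$$\sigma:T^i\to\operatorname{Hom}\big(F^1H^{n-i+1}(X),H^n(\mathcal O_X)\big),\qquad\sigma(\xi)(\delta\beta)=\xi\circ d\beta.$$

**Lemma 2.** *The composite of $T^i_H\to T^i$ with $\sigma$ is injective. Its image consists of the homomorphisms vanishing on $F^2$.*

*Proof.* The complex $[\mathcal O_X\to\mathcal O_X/\mathbb C]$ resolves $\mathbb C$. With its stupid filtration, it has a filtered map $(\mathrm{id},d)$ to $\Omega^\bullet_X$, and hence to $\underline\Omega^\bullet_X$. It follows that
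$$F^1H^{j+1}(X)\simeq H^j(\mathcal O_X/\mathbb C)\xrightarrow{d}H^j(\Omega^1_X)\to H^j(\underline\Omega^1_X)=\operatorname{Gr}^1_FH^{j+1}(X)$$
is the projection, up to sign. Take $j=n-i$ and apply (2) to $\underline\Omega^1_X$. ∎

We may therefore regard $T^i_H$ as a subspace of $T^i$.

**Lemma 3.** *We have $T^1/T^1_H\simeq H^0(\mathcal Q)$. If $H^1(\mathcal Q)=0$, every element of $T^2$ that vanishes locally on $X$ lies in $T^2_H$.*

*Proof.* Put
$$\Theta=\tau_{\le1}R\mathcal Hom(\Omega^1_X,\mathcal O_X),\qquad\Theta_H=\tau_{\le1}R\mathcal Hom(\underline\Omega^1_X,\mathcal O_X).$$
By Lemma 1, the map $\Theta_H\to\Theta$ is bijective on cohomology sheaves in degrees $\le0$ and injective in degree 1. Its cone is thus $\mathcal Q[-1]$, and we obtain an exact sequence
$$0\to T^1_H\to T^1\to H^0(\mathcal Q)\to H^2(\Theta_H)\to H^2(\Theta)\to H^1(\mathcal Q).$$
Here $H^2(\Theta_H)\subset T^2_H$ and $H^2(\Theta)\subset T^2$ are the subspaces of locally vanishing classes. The map between them is injective by Lemma 2. Both assertions follow. ∎

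## 3. The period coordinates

Let $f:\mathcal X\to(B,0)$ be a deformation of $X$ over any analytic germ, possibly non-reduced. The inclusion of constants gives maps
$$\rho:H^i(X,\mathbb C)=(R^if_*\mathbb C)_0\to(R^if_*\mathcal O_{\mathcal X})_0.$$
By (F1), their composites with restriction to $H^i(\mathcal O_X)$ are onto for all $i$. Cohomology and base change [BS, Ch. III] then gives:
$$\text{every }R^if_*\mathcal O_{\mathcal X}\text{ is free near }0\text{ and commutes with base change.}\tag{3}$$

Choose a generator $e$ of $V_0\simeq H^n(\mathcal O_X)$. Then $\rho(e)$ generates the line bundle $R^nf_*\mathcal O_{\mathcal X}$. For $\alpha\in V_1$ put
$$P_\alpha=\rho(\alpha)/\rho(e)\in\mathfrak m_{B,0}.$$
The rule $\alpha\mapsto P_\alpha e$ defines a holomorphic map
$$P:(B,0)\to(\operatorname{Hom}(V_1,V_0),0).$$
It is independent of $e$, and it is compatible with base change and with isomorphisms. Applied to the Kuranishi family, it is the map of Theorem A.

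For smooth $X$, with holomorphic volume forms $\Omega_b$ on the fibres, we have $P_\alpha(b)=\int\alpha\wedge\Omega_b\big/\int e\wedge\Omega_b$. These are the usual flat coordinates.

**Lemma 4.** *For the first-order deformation with class $\xi\in T^1$ and for $\alpha\in F^1H^n(X)$, we have $\rho(\alpha)=\pm\epsilon\,\sigma(\xi)(\alpha)$. The sign depends only on conventions.*

*Proof.* Let $\mathcal O'$ be the deformed structure sheaf. The extension
$$0\to\epsilon\mathcal O_X\to\mathcal O'/\mathbb C\to\mathcal O_X/\mathbb C\to0$$
is the pullback of $\xi$ along $d$. So the boundary map of
$$0\to\mathbb C\oplus\epsilon\mathcal O_X\to\mathcal O'\to\mathcal O_X/\mathbb C\to0$$
sends $\beta\in H^{n-1}(\mathcal O_X/\mathbb C)$ to $(\delta\beta,\pm\epsilon\,\xi\circ d\beta)$. This pair maps to zero in $H^n(\mathcal O')$. ∎

**Proof of Theorem A(a).** By Lemma 2, the map $\xi\mapsto\pm\sigma(\xi)|_{V_1}$ identifies $T^1_H$ with $\operatorname{Hom}(V_1,V_0)$. With the sign of Lemma 4, $dP$ is then the identity on $T^1_H$. The exact sequence is Lemma 3. Finally, a map of analytic germs is a closed embedding exactly when it is injective on Zariski tangent spaces. ∎

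## 4. Obstructions

Fix $m\ge2$, and put $A=\mathbb C[t]/t^m$ and $A'=\mathbb C[t]/t^{m+1}$.

**Proposition 5.** *A deformation $\mathcal X$ of $X$ over $A$ determines a class $o\in T^2$ such that:*

1. *for each open $U\subset X$, we have $o|_U=0$ if and only if $\mathcal X|_U$ extends over $A'$;*
2. *$\sigma(o)=0$.*

*Proof.* **Construction.** Let $\Omega^1_{\mathcal X}$ be the sheaf of differentials over $\mathbb C$. Consider
$$0\to\mathcal O_X\xrightarrow{t^{m-1}}\mathcal O_{\mathcal X}\xrightarrow{dt}\Omega^1_{\mathcal X}\to\Omega^1_{\mathcal X/A}\to0.\tag{4}$$
Only exactness at $\mathcal O_{\mathcal X}$ needs checking. It holds on the smooth locus of $X$, where $\mathcal X$ is locally a product. The sheaf $\mathcal O_{\mathcal X}/t^{m-1}$ is an iterated extension of copies of $\mathcal O_X$, so it has no sections supported on the singular locus. Hence (4) is exact everywhere. Let $o\in\operatorname{Ext}^2_{\mathcal X}(\Omega^1_{\mathcal X/A},\mathcal O_X)$ be its class.

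Put $M=\Omega^1_{\mathcal X/A}\otimes^L_{\mathcal O_{\mathcal X}}\mathcal O_X$, so that $\mathcal H^0(M)=\Omega^1_X$. Where $X$ is a hypersurface, the conormal sequence is a free resolution of $\Omega^1_{\mathcal X/A}$ that stays exact on $X$. By (F4), the negative cohomology of $M$ is therefore supported in codimension at least 2.

By (1), the complex $R\mathcal Hom(\tau_{\le-1}M,\mathcal O_X)$ lies in degrees $\ge3$. So on every open set the natural map
$$\operatorname{Ext}^2_X(\Omega^1_X,\mathcal O_X)\to\operatorname{Ext}^2_X(M,\mathcal O_X)=\operatorname{Ext}^2_{\mathcal X}(\Omega^1_{\mathcal X/A},\mathcal O_X)$$
is an isomorphism. We use it to regard $o$ as an element of $T^2$.

**Proof of 1.** We work on $U$. The class of (4) vanishes exactly when the extension $0\to\mathcal O_X\to\mathcal O_{\mathcal X}\to\mathcal O_{\mathcal X}dt\to0$ is the restriction of an extension of $\Omega^1_{\mathcal X}$. Equivalently, there are an exact sequence of $\mathcal O_{\mathcal X}$-modules
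$$0\to\mathcal O_X\xrightarrow{\iota}E\to\Omega^1_{\mathcal X}\to0$$
and a section $\eta$ of $E$ lifting $dt$, with $t^{m-1}\eta=\iota(1)$.

Given an extension $\mathcal X'$ over $A'$, take $E=\Omega^1_{\mathcal X'}|_{\mathcal X}$, $\eta=dt$ and $\iota(g)=gt^{m-1}dt$. Up to the factor $m$, this is the conormal sequence of $\mathcal X\subset\mathcal X'$. It is left exact because it is so on the smooth locus.

Conversely, given $(E,\eta)$, put
$$\mathcal O'=\{(g,x)\in\mathcal O_{\mathcal X}\oplus E: x\text{ lifts }dg\},\qquad(g,x)(h,z)=(gh,gz+hx).$$
This is a square-zero extension of $\mathcal O_{\mathcal X}$ by $\mathcal O_X$. The element $t'=(t,\eta)$ satisfies $t'^m=(0,m\iota(1))$ and $t'^{m+1}=0$. By the local flatness criterion, $\mathcal O'$ is a flat $A'$-algebra extending $\mathcal O_{\mathcal X}$.

To see that $\mathcal O'$ is analytic, embed $\mathcal X$ locally in a manifold with coordinates $(z,t)$. Lift the $dz_j$ to $E$, and lift $dt$ to $\eta$. The chain rule then presents $\mathcal O'$ as a quotient of the structure sheaf of that manifold by a coherent ideal.

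**Proof of 2.** Define a $\mathbb C$-linear map $\partial:A\to A$ by $\partial t^k=kt^{k-1}$ for $0\le k<m$. There is a morphism of complexes of sheaves of vector spaces, in degrees $-1$ and $0$,
$$(\partial,d):[A\to\mathcal O_{\mathcal X}]\longrightarrow\mathcal E:=[\mathcal O_{\mathcal X}\xrightarrow{dt}\Omega^1_{\mathcal X}].$$
So in the derived category, $d:\mathcal O_{\mathcal X}/A\to\Omega^1_{\mathcal X/A}$ factors through $\mathcal E$. The class $o$ is the connecting map of the triangle $\mathcal O_X[1]\to\mathcal E\to\Omega^1_{\mathcal X/A}$. Hence
$$o\circ d\tilde\beta=0\qquad\text{for all }\tilde\beta\in H^{n-2}(\mathcal O_{\mathcal X}/A).$$

It remains to lift each $\beta\in H^{n-2}(\mathcal O_X/\mathbb C)$ to such a $\tilde\beta$. By (F1), (3) and Nakayama's lemma, $H^{n-1}(X,A)\to H^{n-1}(\mathcal O_{\mathcal X})$ is a surjection of free $A$-modules. Its kernel therefore surjects onto $F^1H^{n-1}(X)$.

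Lift $\delta\beta$ to this kernel and write the lift as $\delta\tilde\beta$. Since $\delta$ is injective on $X$, the class $\tilde\beta$ restricts to $\beta$. Thus $\sigma(o)(\delta\beta)=0$. ∎

**Proof of Theorem A(b).** In case (i), the class $o$ vanishes locally, so $o\in T^2_H$ by Lemma 3. In case (ii), the exact sequence $T^2_H\to T^2\to\operatorname{Ext}^3(\mathcal D,\mathcal O_X)$ gives the same conclusion. Since $\sigma(o)=0$, Lemma 2 gives $o=0$.

By versality, every tangent vector of $\mathrm{Def}(X)$ is then tangent to a formal arc in $\mathrm{Def}(X)$. Embed $\mathrm{Def}(X)$ in its tangent space. The lowest-order form of any nonzero equation would vanish on all of $T^1$, which is impossible. So $\mathrm{Def}(X)$ is smooth, and $P$ is a submersion by (a). ∎

**Proof of Corollary B.** In case 2, the variety is locally unobstructed and $\mathcal Q=0$, so Theorem A applies.

In case 1, the non-lci locus $Z$ has codimension at least 4. Off $Z$, the sheaf $\Omega^1_X$ is reflexive, because $X$ is lci there and smooth in codimension 2 [Ku, Prop. 9.7]. The sheaf $\mathcal H^0(\underline\Omega^1_X)$ is torsion-free and agrees with $\Omega^1_X$ on the smooth locus. So the two sheaves agree off $Z$.

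Thus $\mathcal D$ is supported on $Z$, with cohomology in degrees $-1$ and $0$. By (1), $\mathcal Ext^i(\mathcal D,\mathcal O_X)=0$ for $i\le3$. This gives (ii). It also gives $\mathcal Q=0$, since $\mathcal Q\subset\mathcal Ext^2(\mathcal D,\mathcal O_X)$.

Terminal Gorenstein singularities are smooth in codimension 2. They are hypersurface singularities in codimension 3, by Reid's classification applied to general threefold sections [KM, §5.3]. Together with (F2), this shows that terminal toroidal singularities fall under case 1. ∎

## 5. Linearity of components

We need the following fact about limits [SZ; GNPP, Exp. IV; S].

**(F5)** Let $g:\mathcal Y\to B$ be a projective morphism to a smooth algebraic curve. Suppose that $R^ng_*\mathbb Q$ has unipotent monodromy around $0\in B$. The Hodge bundles of the nearby fibres then extend to subbundles of Deligne's canonical extension. They define the limit mixed Hodge structure $H^n_{\lim}$ on its fibre at $0$. The specialization map $\mathrm{sp}:H^n(Y_0)\to H^n_{\lim}$ is a morphism of mixed Hodge structures.

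**Proof of Theorem C.**

*Step 1: passage to an algebraic family.* Embed $X\subset\mathbb P^N$ with $H^1(\mathcal O_X(1))=0$. Let $f:\mathcal X\to\mathbf H$ be the universal family over the Hilbert scheme, with $X=X_0$. The Euler sequence gives $H^1(T_{\mathbb P^N}|_{X_h})=0$ for $h$ near $0$. Hence $(\mathbf H,h)\to\mathrm{Def}(X_h)$ is smooth, and in particular the Kodaira–Spencer map at $h$ is onto.

The component $S$ corresponds to a generically reduced analytic branch $S'$ of $(\mathbf H,0)$. It suffices to study $P$ on $S'$.

Take a dense Zariski open subset $\mathbf H^\circ$ of the algebraic component containing $S'$, on which $\mathbf H$ is smooth and $R^nf_*\mathbb Q$ is locally constant. Using the normalization of that component, choose a smooth algebraic curve $\gamma:(B,0)\to(\mathbf H,0)$ whose germ maps into $S'$ and with $\gamma(B\setminus0)\subset\mathbf H^\circ$. After a finite base change, (F5) applies.

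For small $b$, the fibre $X_{\gamma(b)}$ is again a Calabi–Yau variety. Indeed, it is Gorenstein, it is Du Bois by [KS], and it is connected by (3). By (3) and duality, $h^0(\omega)=1$ on all nearby fibres. So a generator of $\omega_X$ extends, and it remains nowhere zero.

The same argument shows that smooth fibres near $X$ have trivial canonical bundle. By Theorem A(b), $\mathbf H$ is smooth at the corresponding points. So smoothing components are indeed generically reduced.

*Step 2: $P(S')\subset\Lambda$.* Put $K=\ker(\mathrm{sp})$, a rational mixed Hodge substructure. A class $\alpha\in H^n(X)$ extends to a section $(\alpha_h)$ of $R^nf_*\mathbb C$ near $0$. If $\alpha\in K$, this section vanishes near $\gamma(b)$ for small $b\ne0$. Then $\rho(\alpha)$ vanishes on a nonempty open subset of $S'$, and hence on $S'$ by irreducibility.

So $P_\alpha|_{S'}=0$ for $\alpha\in V_1\cap K$. Also $V_0\cap K=0$, since $\rho(e)$ is a generator.

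*Step 3: the rank.* Choose a complement $V'$ to $V_1\cap K$ in $V_1$, so that $\dim V'=\dim\Lambda$. Deligne's splitting is functorial, so $K=\bigoplus_a(K\cap V_a)$. Therefore
$$(V_0\oplus V')\cap(F^2+K)=0.$$
By strictness of $\mathrm{sp}$, the map $V_0\oplus V'\to H^n_{\lim}/F^2$ is injective. The classes $\alpha_{\gamma(b)}$ are monodromy invariant, so they form holomorphic sections of the canonical extension, with value $\mathrm{sp}(\alpha)$ at $0$. By (F5), the map
$$V_0\oplus V'\to H^n(X_h)/F^2H^n(X_h)\tag{5}$$
is injective for $h=\gamma(b)$ with $b\neq0$ small.

Suppose that $\alpha\in V'$ and $dP_\alpha(h)=0$. Put $\alpha'=\alpha-P_\alpha(h)e$. Then $\rho(\alpha')$ and its first derivatives vanish at $h$. In particular $\alpha'_h\in F^1H^n(X_h)$.

Apply Lemma 4 to $X_h$. Since the Kodaira–Spencer map is onto, we get $\sigma(\xi)(\alpha'_h)=0$ for every $\xi\in T^1(X_h)$. By Lemma 2, $\alpha'_h\in F^2$. By (5), $\alpha'=0$, and so $\alpha=0$.

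Thus $P|_{S'}$ has rank $\dim\Lambda$ at smooth points arbitrarily close to $0$. If $H^0(\mathcal Q)=0$, then $P$ embeds $S$ as a closed subgerm of $\Lambda$ of full dimension. Hence $P(S)=(\Lambda,0)$.

Finally, suppose that $X$ is smooth in codimension 2 and $\mathcal H^q(\underline\Omega^1_X)=0$ for $q>0$. Then $\mathcal D$ lies in degrees $\le0$ and is supported in codimension at least 3. By (1), $\mathcal Q\subset\mathcal Ext^2(\mathcal D,\mathcal O_X)=0$. ∎

## 6. Locally trivial deformations: proof of Theorem D

Let $v_1,\dots,v_m$ be pairwise non-proportional nonzero vectors spanning $\mathbb C^3$. A *line* is a maximal subset $L\subset\{1,\dots,m\}$ whose vectors span a plane and which has $|L|\ge3$. Let $R$ be the germ at $(v_i)$ of the scheme
$$\{(w_i)\in(\mathbb C^3)^m:\det(w_i,w_j,w_k)=0\text{ whenever }i,j,k\text{ lie on a line}\}.$$
The scheme-theoretic form of Mnëv's theorem [La, Ch. I; LV] says that the configuration can be chosen with $R$ smoothly equivalent to $(Y_{\mathbb C},y)$.

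### Step 1: preparing the configuration

We may assume:

**(∗)** Every index lies on at least two lines, $m=3d$, and $|L|<d$ for every line $L$.

To arrange this, take a point $p$ of the configuration in $\mathbb P^2$. Add five points $a,b,c,e,g$ which together with $p$ are the vertices of a general complete quadrilateral. Its collinear triples are $pab$, $pce$, $acg$ and $beg$. For a general choice no other collinear triples arise, as one sees by moving the quadrilateral with the stabilizer of $p$ in $\mathrm{PGL}_3$.

The new germ $R$ is smooth over the old one. Indeed, $a$ and $c$ are free, each of $b$ and $e$ satisfies one nonzero linear equation, and $g$ satisfies two independent ones.

After this operation, $p$ and the five new points each lie on at least two lines. Perform it at every original point. Then repeat it until $m$ is large and divisible by 3. This gives (∗), and $d\ge4$.

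### Step 2: the variety

Put
$$F=\sum_{i=1}^mv_iy_i^d,\qquad X=\{F=0\}\subset\mathbb P^{3d-1}.$$
Here $F$ is a triple of forms of degree $d$. At a point of $X$, its Jacobian has the same rank as $\{v_i:y_i\ne0\}$. At least three coordinates of such a point are nonzero. So the rank drops below 3 exactly along the disjoint sets
$$Z_L=X\cap\{y_i=0\text{ for all }i\notin L\}.$$

Fix a line $L$ and distinct $a,b\in L$, and put $\lambda_L=\det(v_a,v_b,\cdot)$. Complete it to a basis $\lambda_L,\mu,\nu$ of $(\mathbb C^3)^*$. Along $Z_L$, the derivatives of $\mu F$ and $\nu F$ in the variables indexed by $L$ have rank 2. So $W=\{\mu F=\nu F=0\}$ is smooth along $Z_L$. In a chart $y_k=1$ with $k\in L$, the $y_i$ with $i\notin L$ are part of a coordinate system on $W$. Inside $W$, the variety $X$ is defined by
$$f_L=\sum_{i\notin L}\lambda_L(v_i)\,y_i^d,$$
and all these coefficients are nonzero.

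Thus $X$ is a complete intersection with $\omega_X\simeq\mathcal O_X$. Near $Z_L$ it is the product of a smooth germ with the Fermat cone of degree $d$ in $r=m-|L|>2d$ variables.

Blowing up the $Z_L$ resolves $X$, with discrepancies $r-d-1>0$. So $X$ is terminal. The minimal exponent of these singularities is $r/d>2$, so $X$ is Du Bois and $\mathcal D=0$ by [MOPW]. By Theorem A, $P$ is an isomorphism.

### Step 3: a versal family

Let $N$ be the space of triples of forms of degree $d$ in which, for all $i\ne j$, the coefficient of $y_i^{d-1}y_j$ lies in a fixed complement of $\mathbb Cv_i$. It contains $F$, and it is complementary to the span of the triples $y_j\,\partial F/\partial y_i$ with $i\ne j$.

The family of all triples is versal for $X$, because $X$ is a complete intersection of dimension at least 3. By the inverse function theorem, the germ at $F$ of the space of all triples is the product of $(N,F)$ with the germ of coordinate changes $1+M$, where $M$ has zero diagonal. Hence $(N,F)\to\mathrm{Def}(X)$ is smooth.

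Let $N^{lt}$ be the preimage of the closed subgerm $\mathrm{Def}^{lt}(X)$ (see [FK]). It is smooth over $\mathrm{Def}^{lt}(X)$. Embed $R$ in $N$ by $(w_i)\mapsto\sum w_iy_i^d$. It remains to prove that $N^{lt}=R$, and it suffices to compare points with values in Artin local rings.

### Step 4: $R\subset N^{lt}$

Let $(w_i)\in R(A)$. For a line $L$ put $\lambda=\det(w_a,w_b,\cdot)$. Then $\lambda(w_i)$ is zero for $i\in L$ and a unit for $i\notin L$.

Near $Z_L$, the equations given by $\mu$ and $\nu$ define a space smooth over $A$, on which the $y_i$ with $i\notin L$ are part of a coordinate system. The remaining equation is $\sum_{i\notin L}\lambda(w_i)y_i^d$. Rescaling each $y_i$ by a $d$-th root of $\lambda(w_i)/\lambda_L(v_i)$ turns it into $f_L$. So the deformation is locally trivial.

### Step 5: $N^{lt}\subset R$

We use induction on length. Let $A'\to A$ be a small extension with kernel $\mathbb C\epsilon$, and let $F'\in N^{lt}(A')$. By induction,
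$$F'=\sum w_iy_i^d+\epsilon G,$$
where $(w_i)$ reduces to a point of $R(A)$, and $G\in N$ contains no pure powers $y_i^d$.

Fix a line $L$ and put $\lambda=\det(w_a,w_b,\cdot)$. For $i\in L$ write $\lambda(w_i)=\epsilon c_i$, so that $c_a=c_b=0$. Then
$$\lambda F'=\sum_{i\notin L}\lambda(w_i)y_i^d+\epsilon h,\qquad h=\sum_{i\in L}c_iy_i^d+\lambda_L(G).$$
In coordinates chosen as in Step 4, the deformation is locally $\{f_L+\epsilon h|_W=0\}\subset W\times\operatorname{Spec}A'$.

By hypothesis this deformation is trivial near each point. Infinitesimal automorphisms of the trivial deformation over $A$ lift to $A'$, since they are exponentials of derivations. So the trivialization can be chosen to be the identity over $A$. It follows that $h|_W$ lies in the Tjurina ideal of $f_L$, which is $(y_i^{d-1}:i\notin L)$.

Hence $h$ vanishes on the projective scheme defined by
$$y_i^{d-1}=0\quad(i\notin L),\qquad\sum_{i\in L}\mu(v_i)y_i^d=\sum_{i\in L}\nu(v_i)y_i^d=0.$$
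This is a complete intersection of dimension $|L|-3\ge0$, so the displayed equations generate a saturated ideal. Therefore $h$ is a linear combination of the two diagonal forms and of monomials $y_i^{d-1}y_j$ with $i\notin L$. We compare coefficients.

*Pure powers.* There is a linear form $\ell$ with $c_i=\ell(v_i)$ for all $i\in L$. Since $c_a=c_b=0$, all $c_i$ vanish. So every $w_i$ with $i\in L$ lies in $\ker\lambda=A'w_a\oplus A'w_b$. This holds for every line, so $(w_i)\in R(A')$.

*Monomials $y_i^{d-1}y_j$ with $i\neq j$.* The coefficient of such a monomial in $G$ is killed by $\lambda_L$ for every line $L$ containing $i$. By (∗) it lies in $\mathbb Cv_i$. By the definition of $N$ it is zero.

*All other monomials.* The coefficient in $G$ is killed by every $\lambda_L$. By (∗) it lies in $\mathbb Cv_i$ for every $i$, so it is zero.

Thus $G=0$ and $F'\in R(A')$. This proves $N^{lt}=R$, so $\mathrm{Def}^{lt}(X)$ is smoothly equivalent to $(Y_{\mathbb C},y)$. ∎

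## References

- [BGL] B. Bakker, H. Guenancia, C. Lehn, *Algebraic approximation and the decomposition theorem for Kähler Calabi–Yau varieties*, Invent. Math. 228 (2022); arXiv:2012.00441.
- [BK] S. Barannikov, M. Kontsevich, *Frobenius manifolds and formality of Lie algebras of polyvector fields*, IMRN (1998).
- [BS] C. Bănică, O. Stănăşilă, *Algebraic methods in the global theory of complex spaces*, Wiley, 1976.
- [D] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. SMF 109 (1981).
- [DB] *Deformations, local freeness, and base change for higher Du Bois singularities*, arXiv:2608.07849.
- [DP] *Smoothing Calabi–Yau threefolds with nodes and del Pezzo cone points*, arXiv:2610.35915.
- [F] R. Friedman, *Unobstructed deformations for singular Calabi–Yau varieties*, arXiv:2506.09857.
- [FK] H. Flenner, S. Kosarew, *On locally trivial deformations*, Publ. RIMS 23 (1987).
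- [FL] R. Friedman, R. Laza, *Higher Du Bois and higher rational singularities*, Duke Math. J. 173 (2024).
- [Fu] A. Fujiki, *Duality of mixed Hodge structures of algebraic varieties*, Publ. RIMS 16 (1980).
- [G] M. Gross, *The deformation space of Calabi–Yau n-folds with canonical singularities can be obstructed*, arXiv:alg-geom/9402014.
- [GN] F. Guillén, V. Navarro Aznar, *Un critère d'extension des foncteurs définis sur les schémas lisses*, Publ. Math. IHÉS 95 (2002).
- [GNPP] F. Guillén, V. Navarro Aznar, P. Pascual Gainza, F. Puerta, *Hyperrésolutions cubiques et descente cohomologique*, LNM 1335, 1988.
- [HJ] A. Huber, C. Jörder, *Differential forms in the h-topology*, Algebr. Geom. 1 (2014).
- [I] Y. Imagi, *Deformations of compact Calabi–Yau conifolds*, arXiv:2504.03243.
- [KKP] L. Katzarkov, M. Kontsevich, T. Pantev, *Bogomolov–Tian–Todorov theorems for Landau–Ginzburg models*, arXiv:1409.5996.
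- [KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.
- [KS] S. Kovács, K. Schwede, *Du Bois singularities deform*, Adv. Stud. Pure Math. 70 (2016).
- [Ku] E. Kunz, *Kähler differentials*, Vieweg, 1986.
- [La] L. Lafforgue, *Chirurgie des grassmanniennes*, CRM Monograph Series 19, 2003.
- [LLW] Y.-P. Lee, H.-W. Lin, C.-L. Wang, *Towards A+B theory in conifold transitions for Calabi–Yau threefolds*, arXiv:1502.03277.
- [LV] S. H. Lee, R. Vakil, *Mnëv–Sturmfels universality for schemes*, Clay Math. Proc. 18 (2013).
- [MOPW] M. Mustaţă, S. Olano, M. Popa, J. Witaszek, *The Du Bois complex of a hypersurface and the minimal exponent*, Duke Math. J. 172 (2023).
- [PS] C. Peters, J. Steenbrink, *Mixed Hodge structures*, Springer, 2008.
- [PSV] M. Popa, W. Shen, A. D. Vo, *Injectivity and vanishing for the Du Bois complexes of isolated singularities*, preprint, 2024.
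- [R] Z. Ran, *Linear structure on Calabi–Yau moduli spaces*, arXiv:alg-geom/9306003.
- [RR] J.-P. Ramis, G. Ruget, *Complexe dualisant et théorèmes de dualité en géométrie analytique complexe*, Publ. Math. IHÉS 38 (1970).
- [S] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [SZ] J. Steenbrink, S. Zucker, *Variation of mixed Hodge structure I*, Invent. Math. 80 (1985).
- [TF] *Unobstructedness of affine Gorenstein terminal toric fourfolds*, arXiv:2608.24424.
- [V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
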